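\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmnono}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand\V{\mathscr V}
\newcommand\E{\mathscr E}
\newcommand\cL{\mathcal L}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cJ{\mathcal J}
\newcommand\cO{\mathcal O}
\newcommand\cY{\mathcal Y}
\newcommand\PP{\mathbb P}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\cd{cd}
\let\les\leqslant
\let\ges\geqslant
\let\sm\setminus
\let\vphi\varphi

\begin{document}

\title[Splitting along $q$-ample subvarieties]
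{A short algebraic proof of the splitting criterion\\ along $q$-ample subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Halic, a vector bundle which splits on the very general member
of a suitable family of partially ample subvarieties is a successive extension
of line bundles. We give a short algebraic proof. Once the summands are ordered
by their degree on the intersection of two members, the splittings differ by
unitriangular matrices, and a complete flag glues in one step. Positivity serves
only to show that this flag is defined outside codimension three. As in the
original proof, the covering hypothesis is understood to persist when the
parameter space is shrunk.
\end{abstract}

\maketitle

\section*{Introduction}

A vector bundle is said to split if it is a direct sum of line bundles.
This note is concerned with the following:

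\begin{question}
What can be said about a vector bundle $\V$ on a projective variety $X$, if it
splits on the very general member of a family of subvarieties $Y_s\subset X$?
\end{question}

The prototype is Horrocks' criterion on projective space \cite{ho}, which
Bakhtary \cite{ba} carried over to ample divisors on other varieties. Halic
treated zero loci of sections of ample vector bundles in \cite{hal1}, and general
families in \cite{hal2}. The main result of the latter article is, informally:

\begin{thmnono}[Halic]
Let $X$ be smooth and projective over an uncountable, algebraically closed field
of characteristic zero. Suppose that:
\begin{enumerate}
\item[--] the subvarieties $Y_s$ are mildly positive, for instance
$\cd(X\sm Y_s)\les\dim X-3$;
\item[--] they sweep out an open subset of $X$, have enough triple intersections,
and, like their general double intersections, have the Picard group of $X$.
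\end{enumerate}
If $\V$ splits on a very general $Y_s$, then it is a successive extension of line
bundles. In particular it splits, if $H^1(X,\cL)=0$ for all line bundles $\cL$.
\end{thmnono}

The exact statement is theorem \ref{thm:split}. One point about its hypotheses
should be made at once. In \cite{hal2} the parameter space is shrunk freely, and
the openness of the swept set is invoked after shrinking. We take that hypothesis
in the same sense. Families for which it holds only before shrinking, such as
pencils, are covered neither by the original argument nor by this one
(remark \ref{rmk:reading}).

The proof in \cite[\S2]{hal2} is the only one we know of. It spreads the
splitting over an analytic ball of parameters, computes the Picard group of the
total family, and glues the maximal isotypical summands, by induction, on a
tubular neighbourhood. The resulting extensions are algebraized through formal
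neighbourhoods, and other ground fields are reached by base change from
$\mathbb C$. The later treatment of very general divisors \cite[\S3]{hal3} also
passes through analytic balls.

None of these steps is needed below. We glue a \emph{complete flag}, all at once,
and only \emph{pointwise}. Being canonical, the flag is automatically a rational
section of the flag bundle. A Hartogs-type argument concludes.

Two ideas are taken from Halic \cite{hal1,hal2}: to normalize the splittings
along one fixed member, and to compare the normalizations on triple
intersections. Descending a filtration by degrees from a family of subvarieties
is familiar from the Grauert--M\"ulich theorem (see \cite{oss}), and proving
rationality by conjugating generic points goes back to Weil \cite{we}.

In what follows, $k$ is an uncountable, algebraically closed field of
characteristic zero, $X$ is a smooth, irreducible, projective $k$-variety of
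dimension $n\ges1$ with an ample line bundle $H$, and $\V$ is a vector bundle of
rank $r$ on $X$. Restrictions are denoted by subscripts. Points are closed points,
intersections carry the reduced structure, and `very general' means outside a
countable union of proper closed subsets.

\setcounter{tocdepth}{1}\tableofcontents
\setcounter{section}{-1}

\section{Prologue: why flags?}

Two splittings of a vector bundle need not agree, but they differ by a triangular
matrix. To make this precise, consider
\begin{equation}\label{eq:E}
\E=\cL_1^{\oplus m_1}\oplus\dots\oplus\cL_p^{\oplus m_p},\qquad
\cL_j\in\Pic(X)\text{ pairwise non-isomorphic}.
\end{equation}
Let $Z\subset X$ be an irreducible closed subvariety. An automorphism of $\E_Z$
is a block matrix. Its diagonal blocks are \emph{constant}, because
$H^0(\cO_Z)=k$. We call it \emph{triangular} if it is block upper triangular, and
\emph{unitriangular} if moreover the diagonal blocks are identity matrices.
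For $\dim Z\ges1$, put $\deg_Z\cL:=\cL\cdot H^{\dim Z-1}\cdot Z$.

\begin{lemma}\label{lm:tri}
Suppose that $\Pic(X)\to\Pic(Z)$ is injective (so $\dim Z\ges1$).
\begin{enumerate}
\item[(i)] If $\E'$ is a split bundle on $X$ and $\E'_Z\cong\E_Z$, then
$\E'\cong\E$.
\item[(ii)] If $\deg_Z\cL_1\ges\dots\ges\deg_Z\cL_p$, then every automorphism of
$\E_Z$ is triangular.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The indecomposable summands of a vector bundle on $Z$ are unique up to order
and isomorphism \cite{at}. So the summands of $\E$ and $\E'$ match on $Z$, hence
on $X$.

(ii) For $l>j$, the line bundle $(\cL_l\otimes\cL_j^{-1})_Z$ is non-trivial and
has degree at most zero. Thus it has no non-zero section.
\end{proof}

Let $\E_i\subset\E$ be the sum of the first $i$ line bundles in \eqref{eq:E},
counted with repetitions. An isomorphism $\vphi:\E_Z\to\V_Z$ induces nowhere
vanishing homomorphisms
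\begin{equation}\label{eq:pl}
\sigma_i(\vphi):(\det\E_i)_Z\to\textstyle\bigwedge^i\V_Z,\qquad i=1,\dots,r.
\end{equation}
They are the Pl\"ucker coordinates of the flag $\vphi(\E_\bullet)$, and
\emph{they do not change when $\vphi$ is composed with a unitriangular
automorphism}. These are the objects that we shall glue.

\section{Neighbourhoods of partially ample subvarieties}

\begin{definition}(cf.\ \cite[\S1.1]{hal2})
A closed subvariety $Y\subset X$ is $2^{\gtrsim0}$ if there is a decreasing
sequence of ideal sheaves $\cJ_m$, cofinal with the powers of the ideal of $Y$,
such that for each vector bundle $\cF$ on $X$,
\[
H^t(X,\cF\otimes\cJ_m)=0\quad\text{for }t\les2\text{ and }m\gg0 .
\]
This includes the $(\dim Y-2)$-ample subvarieties, for which the powers
themselves will do. As usual, $\cd$ denotes the coherent cohomological dimension.
\end{definition}

We need just one consequence of positivity. In the case of the cohomological
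dimension it is classical (cf.\ \cite[Ch.~III]{hart-as}).

\begin{lemma}\label{lm:codim}
Suppose that $Y$ is $2^{\gtrsim0}$, or that $\cd(X\sm Y)\les n-3$. Then any
irreducible closed subset $Z\subset X$ disjoint from $Y$ has dimension
$d\les n-3$.
\end{lemma}

\begin{proof}
The dualizing sheaf $\cG$ of $Z$ satisfies $H^d(\cG)\neq0$
\cite[III.7.5]{hart-ag}. Hence $d\les\cd(X\sm Y)$, which settles the second case.

In the first case, take a finite locally free resolution $\cF_\bullet\to\cG$ on
$X$. By Serre duality,
\[
\Ext^i(\cJ_m,\cF_j)\cong H^{n-i}(X,\cJ_m\otimes\cF_j^\vee\otimes\omega_X)^\vee=0
\quad\text{for }i\ges n-2,\text{ all }j,\text{ and }m\gg0.
\]
It follows that $\Ext^i(\cJ_m,\cG)=0$ for $i\ges n-2$. This group is $H^i(\cG)$,
since $\cJ_m=\cO_X$ near $Z$.
\end{proof}

\begin{lemma}\label{lm:ext}
Let $U\subset X$ be open, with complement of codimension at least three. If
$\V_U$ is a successive extension of restrictions of line bundles on $X$, then
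$\V$ is a successive extension of these line bundles.
\end{lemma}

\begin{proof}
A vector bundle $\cF$ on $X$ has depth at least three along $X\sm U$, so
$H^t(X,\cF)\to H^t(U,\cF)$ is bijective for $t=0,1$ \cite[Exp.~III, \S3]{groth}.
By the case $t=1$, the extensions which build $\V_U$ prolong to $X$, one after the
other. We obtain a successive extension $\V'$ on $X$ with $\V'_U\cong\V_U$. By the
case $t=0$, this isomorphism and its inverse extend to $X$.
\end{proof}

\section{The splitting criterion}

\subsection{The families}

Let $S$ be an irreducible variety and $\cY\subset S\times X$ a closed subvariety,
with projections $\pi:\cY\to S$ and $\rho:\cY\to X$. We suppose that $\pi$ is
smooth, with connected fibres $Y_s$, and write
\[
Y_{st}:=Y_s\cap Y_t,\qquad Y_{ost}:=Y_o\cap Y_s\cap Y_t,\qquad
S(o):=\{s\in S\mid Y_{os}\neq\emptyset\}.
\]
The set $S(o)$ is closed and contains $o$. Following \cite[\S2.1]{hal2}, the
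family is said to satisfy (YSX) if, for very general $o\in S$:
\begin{enumerate}
\item[(a)] $Y_{os}$ is irreducible for every $s\in S(o)$;
\item[(b)] $\Pic(X)\to\Pic(Y_o)$ is bijective, and so is $\Pic(X)\to\Pic(Y_{os})$
for $s$ in a dense open subset of $S(o)$;
\item[(c)] the union of the $Y_s$, $s\in S(o)$, is open in $X$, and remains so
when $s$ is confined to a Zariski open subset of $S$;
\item[(d)] if $s,t\in S(o)$ and $Y_{st}\neq\emptyset$, then
$Y_{ost}\neq\emptyset$.
\end{enumerate}

\begin{remark}\label{rmk:reading}
(i) In \cite{hal2} it is further required that $S$ be quasi-affine with trivial
Picard group, that the general $Y_{os}$ be a transverse intersection, and that
$Y_{ost}$ be connected. We do not use these conditions.

(ii) The second half of (c) is not displayed in the list of \cite{hal2}, but the
proof there depends on it. The parameter space is shrunk several times, and (c) is
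then applied to the smaller family, in order to claim that the members over an
analytic ball fill an open set. The second half does not follow from the first.
A pencil of hyperplanes, parametrized by a surjection $\mathbb A^1\to\PP^1$,
covers $\PP^n$, whereas the members over a small ball fill no neighbourhood of the
base locus. We make no claim for such families.

(iii) If any two members meet, then (c) holds as soon as $\rho$ is open, for
example flat.
\end{remark}

\subsection{Generic points}\label{ssct:gen}

Let $F\subset k$ be a countable, algebraically closed subfield. A point of an
irreducible variety defined over $F$ is \emph{$F$-generic} if it lies on no proper
closed subset defined over $F$. We use three standard facts.
\begin{enumerate}
\item[(G1)] Countably many non-empty open subsets of an irreducible $k$-variety
have dense intersection. In particular, $F$-generic points exist.
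\item[(G2)] $\Aut(k/F)$ permutes the $F$-generic points transitively. (For two of
them, the isomorphism $F(x)\cong F(x')$ extends to $k$.)
\item[(G3)] For any subfield $K\subset k$, the fixed field of $\Aut(k/K)$ is $K$.
\end{enumerate}

Until the end of \S\ref{ssct:glue} we assume (YSX), and that $\V$ splits on the
very general $Y_s$. Choose $F$ so that $X,S,\cY,\V,H$ and a finite set of
generators of the N\'eron--Severi group of $X$ are defined over it. The properties
(a)--(d) and the splitting of $\V_{Y_o}$ are invariant under $\Aut(k/F)$. By (G2),
they hold for \emph{every} $F$-generic $o\in S$.

Fix such a point $o$, and an irreducible component $T$ of $S(o)$ through $o$.
Condition (c) will be used only through the next lemma.

\begin{lemma}\label{lm:sweep}
Let $B$ be a countable union of closed subsets of $S$. If an irreducible closed
set $Z\subset X$ meets some $Y_u$ with $u\in S(o)\sm B$, then the very general
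point of $Z$ lies on such a $Y_u$.
\end{lemma}

\begin{proof}
Write $S\sm B$ as a decreasing intersection of open sets $S^m$. By (c), the $Y_u$
with $u\in S(o)\cap S^m$ cover a non-empty open subset $Z^m$ of $Z$. For
$y\in\bigcap Z^m$, the closed set $\{u\in S(o)\mid y\in Y_u\}$ meets every $S^m$.
So does one of its components, which therefore meets $\bigcap S^m$, by (G1).
\end{proof}

The closed set $S_2:=\{(u,s)\mid Y_{us}\neq\emptyset\}\subset S\times S$ and its
components are defined over $F$. Let $\Sigma$ be a component containing
$\{o\}\times T$. We call the $F$-generic points of $\Sigma$ \emph{good pairs}. The
remaining points of $S_2$ form a countable union of closed sets.

\begin{lemma}\label{lm:good}
{\rm(i)} For very general $s\in T$, the pair $(o,s)$ is good.

{\rm(ii)} If $(u,s)$ is good, then $u$ and $s$ are $F$-generic in $S$, the
intersection $Y_{us}$ is irreducible, and $\Pic(X)\to\Pic(Y_{us})$ is bijective.
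The function $\deg:=\deg_{Y_{us}}$ on $\Pic(X)$ is the same for all good pairs.
\end{lemma}

\begin{proof}
(i) As $o$ is $F$-generic, the fibre of $\Sigma$ over $o$ has pure dimension
$\dim\Sigma-\dim S$, and $T$ is one of its components. A proper closed subset of
$\Sigma$ defined over $F$ has a fibre of smaller dimension over $o$, so it cannot
contain $\{o\}\times T$.

(ii) Since $(o,o)\in\Sigma$, both projections $\Sigma\to S$ are dominant, so
$u,s$ are $F$-generic. The rest follows from (i), (a) and (b), because all good
pairs are conjugate under $\Aut(k/F)$, which fixes the N\'eron--Severi group
of $X$.
\end{proof}

\subsection{Gluing of flags}\label{ssct:glue}

By (b), there are a split bundle $\E$ on $X$ and an isomorphism
$\vphi_o:\E_{Y_o}\to\V_{Y_o}$. Write $\E$ as in \eqref{eq:E}, with
$\deg\cL_1\ges\dots\ges\deg\cL_p$. On each member of a good pair, $\V$ is
isomorphic to the restriction of some split bundle on $X$. Therefore lemma
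\ref{lm:tri} gives:
\begin{equation}\label{eq:key}
\parbox{0.85\linewidth}{\itshape
Let $(u,s)$ be good. If $\V\cong\E$ on one of $Y_u,Y_s$, then also on the other.
Any two isomorphisms $\E_{Y_u}\to\V_{Y_u}$ and $\E_{Y_s}\to\V_{Y_s}$ differ on
$Y_{us}$ by a triangular automorphism.}
\end{equation}

Let $K\supset F$ be a countable, algebraically closed subfield of $k$ over which
$o$, the $\cL_j$ and $\vphi_o$ are defined. Then the components of $S(o)$ are
defined over $K$ too. Denote by $T^\circ$ the set of $K$-generic points of $T$.
By lemma \ref{lm:good}(i) and (G2), the pair $(o,s)$ is good for all
$s\in T^\circ$.

For $s\in T^\circ$, call an isomorphism $\vphi:\E_{Y_s}\to\V_{Y_s}$
\emph{normalized} if $\vphi_o^{-1}\vphi$ is unitriangular on $Y_{os}$. Normalized
isomorphisms exist by \eqref{eq:key}: take any $\vphi$, and compose it with the
inverse of the constant block diagonal part of $\vphi_o^{-1}\vphi$.

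\begin{lemma}\label{lm:glue}
Let $s,t\in T^\circ$, possibly equal, with $Y_{st}\neq\emptyset$. If $\vphi,\psi$
are normalized isomorphisms on $Y_s,Y_t$ respectively, then $g:=\psi^{-1}\vphi$ is
unitriangular on $Y_{st}$.
\end{lemma}

\begin{proof}
The pair $(s,t)$ need not be good, so we pass through a third member. Let $B$ be
the set of $u\in S$ such that $(u,s)$ or $(u,t)$ belongs to $S_2$ and is not good.
It is a countable union of closed sets, and $o\notin B$. The variety $Y_{st}$ is
irreducible by (a), applied to $s$, and it meets $Y_o$ by (d).

By lemma \ref{lm:sweep}, a very general $y\in Y_{st}$ lies on some $Y_u$ with
$u\notin B$. Then $(u,s)$ and $(u,t)$ are good. By \eqref{eq:key}, there is an
isomorphism $\chi:\E_{Y_u}\to\V_{Y_u}$, and
\[
g(y)=(\psi^{-1}\chi)(y)\cdot(\chi^{-1}\vphi)(y)
\]
is triangular. Such points $y$ are dense, so $g$ is triangular on $Y_{st}$. Its
diagonal blocks are constant, and can be computed at a point of $Y_{ost}$. There
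$g=(\vphi_o^{-1}\psi)^{-1}(\vphi_o^{-1}\vphi)$ is unitriangular.
\end{proof}

\begin{proposition}\label{prop:flag}
On a Zariski open set $U$ containing $X^\circ:=\bigcup_{s\in T^\circ}Y_s$, there
are subbundles $0=\V_0\subset\V_1\subset\dots\subset\V_r=\V_U$ with
$\V_i/\V_{i-1}\cong(\E_i/\E_{i-1})_U$.
\end{proposition}

\begin{proof}
Fix $i$, and let $\cF:=(\det\E_i)^{-1}\otimes\bigwedge^i\V$. For $x\in X^\circ$,
choose $s\in T^\circ$ with $x\in Y_s$ and a normalized $\vphi$ on $Y_s$, and put
(cf.\ \eqref{eq:pl})
\[
\sigma_i(x):=\sigma_i(\vphi)(x)\in\cF(x)\sm\{0\}.
\]
By lemma \ref{lm:glue}, this does not depend on the choices. Hence $\sigma_i$ is
regular along each $Y_s$, $s\in T^\circ$. It also commutes with $\Aut(k/K)$, since
this group permutes the choices $(s,\vphi)$. As $S(o)\sm T^\circ$ is a countable
union of closed sets, lemma \ref{lm:sweep} shows:
\begin{equation}\label{eq:dense}
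\text{$X^\circ$ contains the very general point of any irreducible closed set
which it meets.}
\end{equation}

\emph{The section $\sigma_i$ is rational.} By \eqref{eq:dense}, $X^\circ$ contains
a $K$-generic point $x$ of $X$. In a local frame of $\cF$ defined over $K$, the
coordinates of $\sigma_i(x)$ are fixed by $\Aut(k/K(x))$. By (G3) they belong to
$K(x)$, which is the function field of $X$ over $K$. So they define a rational
section $\tilde\sigma_i$ of $\cF$ over $K$. It agrees with $\sigma_i$ at $x$, and
hence, by (G2), at all $K$-generic points of $X$.

These points are dense in every $Y_s$, $s\in T^\circ$. Indeed, one such $Y_s$
contains $x$. By (G2), none of them lies in a proper closed subset of $X$ defined
over $K$, and (G1) applies.

\emph{It has no poles on $X^\circ$.} Suppose that a component $D$ of the polar
divisor of $\tilde\sigma_i$ meets $X^\circ$. By \eqref{eq:dense}, a very general
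$y\in D$ lies on some $Y_s$, $s\in T^\circ$. Near $y$ we can write
$\tilde\sigma_i=\tau/f$, with $\tau,f$ regular, $\tau(y)\neq0$ and $f(y)=0$. By
density, $\tau=f\sigma_i$ on $Y_s$ near $y$, which is absurd at $y$. Since $X$ is
smooth, $\tilde\sigma_i$ is therefore regular along $X^\circ$. By density again,
it equals $\sigma_i$ there.

Now let $U\supset X^\circ$ be the open set where all the $\tilde\sigma_i$ are
regular and non-zero. They are the Pl\"ucker coordinates of a complete flag in
$\V_U$, because this is a closed condition which holds on the dense set
$X^\circ$. The flag satisfies $\det\V_i\cong(\det\E_i)_U$ for all $i$, and this
identifies its quotients.
\end{proof}

\subsection{The criterion}

Let $\mathbb Y\subset\mathbb X:=X\otimes_k\overline{k(S)}$ be the geometric
generic fibre of $\pi$.

\begin{theorem}[{Halic \cite[\S2.2]{hal2}}]\label{thm:split}
Let $X$ be a smooth projective variety over an uncountable, algebraically closed
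field of characteristic zero, and $\V$ a vector bundle on it. Suppose that:
\begin{enumerate}
\item[(i)] the family $\cY$ satisfies {\rm(YSX)};
\item[(ii)] $\V$ splits on $\mathbb Y$, or on $Y_s$ for very general $s\in S$;
\item[(iii)] $\mathbb Y\subset\mathbb X$ is $2^{\gtrsim0}$, or
$\cd(\mathbb X\sm\mathbb Y)\les\dim X-3$.
\end{enumerate}
Then $\V$ is a successive extension of line bundles on $X$. If in addition
$H^1(X,\cL)=0$ for all $\cL\in\Pic(X)$, then $\V$ splits.
\end{theorem}

\begin{proof}
A splitting on $\mathbb Y$ is defined over a finite cover of a dense open subset
of $S$. So in both cases of (ii), $\V$ splits on the very general $Y_s$. Let $U$
be as in proposition \ref{prop:flag}. As $\pi$ is proper, the set
$\{s\in S\mid Y_s\subset U\}$ is open, and it is non-empty. Thus $\mathbb Y$ is
disjoint from $(X\sm U)\otimes_k\overline{k(S)}$. Lemma \ref{lm:codim}, applied on
$\mathbb X$, shows that $X\sm U$ has codimension at least three, and lemma
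\ref{lm:ext} gives the first assertion. Under the additional hypothesis, the
extensions split one after the other.
\end{proof}

\begin{remark}
As in \cite{hal2}, it is enough in (ii) to test a single point $s$, generic over a
countable, algebraically closed field of definition of $X,S,\cY,\V$. Indeed, by
(G2), $\V$ then splits for all such points.
\end{remark}

\section{Application: the covering condition in examples}

For the families of \cite[\S\S3--6]{hal2}, and for the sub-Grassmannians
$\{P\subset s^\perp\}$ of \cite[\S7]{hal2}, any two members meet and $\rho$ is
smooth. So (c) holds in the form stated above. There remains the family of
isotropic subspaces through a given line \cite[\S7]{hal2}. Here $S(o)\neq S$, and
shrinking $S$ may destroy the openness in (c). The same proof covers this case
too.

\begin{proposition}
Theorem \ref{thm:split} still holds if {\rm(c)} is replaced by:
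\begin{enumerate}
\item[(c$'$)] $\rho$ is open, $S(o)$ is irreducible, and for each non-empty open
$T'\subset S(o)$ the members $Y_s$, $s\in T'$, cover $X$ outside a closed set of
codimension at least two.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma \ref{lm:sweep} was used twice. In lemma \ref{lm:glue}, it does not matter
whether $u\in S(o)$; and with $S$ in place of $S(o)$, the proof of lemma
\ref{lm:sweep} needs only the openness of $\rho$. In proposition \ref{prop:flag},
statement \eqref{eq:dense} is applied only to $X$ and to prime divisors. For
these, (c$'$) supplies the non-empty open sets $Z^m$.
\end{proof}

\begin{example}
Let $W$ be a vector space with a non-degenerate skew-symmetric or symmetric form.
Let $X$ be a connected component of the variety of $a$-dimensional isotropic
subspaces $P\subset W$, with $a\ges3$ in the first case and $a\ges4$ in the
second. Take for $S\subset\PP(W)$ the variety of isotropic lines, and
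$Y_s:=\{P\in X\mid s\subset P\}$. We check (c$'$).

The morphism $\rho$ is a projective bundle, hence open. The set
$S(o)=S\cap\PP(o^\perp)$ is a projective space or a quadric of rank at least six.
So it is irreducible, and each of its prime divisors is cut out by a hypersurface.
The irreducible variety $I:=\pi^{-1}(S(o))$ maps onto $X$, with fibres
$\PP(P\cap o^\perp)$ of positive dimension.

Suppose that the members over $T'$ miss the general point of a prime divisor
$D\subset X$. Choose a prime divisor $D'\subset I$ with image $D$. It is disjoint
from $\pi^{-1}(T')$, so $D'=\pi^{-1}(B)$ for a prime divisor $B\subset S(o)$. But
$B$ meets every $\PP(P\cap o^\perp)$. Hence $D'$ dominates $X$, a contradiction.

For a skew-symmetric form with one-dimensional kernel, remove the kernel from $S$
and argue in the same way, using those $P$ which do not contain it.
\end{example}

\end{document}
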